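\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}

\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Rem}{Remark}

\title{Reflected Brownian motion in a wedge and the Bessel process:\\
a short proof of Dub\'edat's intertwining relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dub\'edat showed, by random walk approximation, that a certain obliquely
reflected Brownian motion in a wedge is intertwined with the
3-dimensional Bessel process. We prove this directly from the definition
of the process, using exponential test functions and Liouville's theorem.
We also show that the proposed extension to other symmetric domains is
false: the relation characterizes wedges.
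\end{abstract}

\section{Introduction and notations}

Brownian motion started at a corner of an equilateral triangle, and
suitably reflected on the two sides through that corner, reaches the third
side at a uniform point \cite{W,LSW}. The main theorem of Dub\'edat's paper
\cite[Proposition 1]{D} explains this and extends it to all convex wedges.
For the right reflection angle, the reflected Brownian motion (RBM) is
intertwined with the 3-dimensional Bessel process through the uniform
distributions on the cross-sections of the wedge. Kager \cite{K} later
treated oblique cross-sections.

These are the two proofs we know of, and they follow the same route. One
designs a reflected random walk that satisfies a discrete intertwining
relation. One then proves tightness, bounds the time the walk spends on the
boundary, and identifies two scaling limits, in dimensions two and one.
Dub\'edat remarks that no direct argument in the continuum seems apparent.
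It is easy to intertwine the two generators on smooth functions satisfying
the boundary conditions. The difficulty is the passage to semigroups, for
which general criteria such as those of \cite{BPS} assume that a core is
known.

The proof below needs neither a lattice nor a core. We test the RBM against
the functions $e^{-px}\cosh qy$. The resulting equation says that a certain
holomorphic function is periodic. It grows too slowly to be nonconstant,
and this determines the law of the process. The only result on reflected
processes that we use is the one that defines the RBM \cite{VW}, on which
the earlier proofs also rest.

Writing an equation for Laplace transforms and restricting it to the zeros
of its leading coefficient is the kernel method, applied to RBM by Foddy
\cite{Fo} and by Baccelli and Fayolle \cite{BF}. Separating the variables
and concluding by a Liouville argument is Tutte's method of invariants,
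adapted to stationary distributions of RBM in \cite{FR,BEFHR}. The survey
\cite{F} describes both methods and gives a kernel equation for transition
probabilities. We take these ideas, but no results, from this literature.
Our contribution is to observe that for Dub\'edat's process the initial
law separates along with the boundary terms, so that the method reduces to
a short computation.

Section 2 defines the RBM and records one inequality. Section 3 proves the
theorem and deduces the hitting distribution. Section 4 shows that the
extension to ``vases'' stated in \cite[Proposition 3]{D} fails for every
vase other than a wedge. We do not revisit the applications in \cite{D} to
time reversal and to Watts' formula.

Throughout, $z=x+iy$ and $\alpha\in(0,\frac\pi2)$ is arbitrary. We set
$$a=\tan\alpha,\qquad b=\frac{a^2-1}{2a}=-\cot2\alpha,\qquad
C=\{z:\ x\geq0,\ |y|\leq ax\}.$$
For $x\geq0$, let $\Lambda(x,\cdot)$ be the uniform distribution on the
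cross-section $[x-iax,x+iax]$, with $\Lambda(0,\cdot)=\delta_0$.

\section{The submartingale problem}

The direction of reflection on the side $y=\pm ax$ is $1\pm ib$. Its
argument is $\pm(2\alpha-\frac\pi2)$, so it is the inward normal turned by
$\alpha$ away from the apex, as in \cite{D}. Let $C^2_b(C)$ be the space of
functions that are $C^2$ in a neighbourhood of $C$ and bounded on $C$
together with their first and second derivatives.

Varadhan and Williams \cite{VW} prove that, for each starting point in $C$,
there is a unique law for a continuous $C$-valued process $Z=X+iY$ which
spends zero time at $0$ and for which
$$M^f_t=f(Z_t)-\frac12\int_0^t\Delta f(Z_s)\,ds$$
is a submartingale whenever $f\in C^2_b(C)$ is real, is constant near $0$,
and has nonnegative derivative in the direction of reflection on both sides.
These laws form a Markov process. This is the RBM, and we denote its
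semigroup by $(P_t)$.

Fix $x_0\geq0$ and give $Z_0$ the law $\Lambda(x_0,\cdot)$. By uniqueness,
$Z$ and $\bar Z$ have the same law. We therefore work in the space $\mc E$
of complex-valued $f\in C^2_b(C)$ with $f(\bar z)=f(z)$. For such $f$, the
derivatives in the direction of reflection at the two points $x\pm iax$ are
both equal to
$$Df(x)=(\partial_xf+b\,\partial_yf)(x+iax).$$
Fix also $k>0$, and put $\lambda=k^2/2$. Define a finite measure $U$ on $C$
and a linear form $T$ on $\mc E$ by
$$Uf=\E\int_0^\infty e^{-\lambda t}f(Z_t)\,dt,\qquad
Tf=U\big(\lambda f-\tfrac12\Delta f\big)-\Lambda f(x_0).$$
The next lemma is the Laplace transform of the submartingale property,
with the restriction at the apex removed.

\begin{Lem}\label{lem}
Let $f,g\in\mc E$, with $g$ real. If $|Df|\leq Dg$ on $\R_+$, then
$|Tf|\leq Tg$. In particular, $Df=0$ implies $Tf=0$.
\end{Lem}

\begin{proof}
Considering $g-\Re(\omega f)$ for $|\omega|=1$, we need only show that
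$Tf\geq0$ when $f$ is real and $Df\geq0$. If $f$ is constant near $0$, this
holds because
$$Tf=\lambda\int_0^\infty e^{-\lambda t}\,\E(M^f_t-M^f_0)\,dt.$$

In general, we may add to $f$ a constant (since $T1=0$) and an arbitrarily
small positive multiple of $1-e^{-x}$. So assume $f(0)=0$ and $Df(0)>0$.
As $\partial_yf(0)=0$, there are $c,\eta>0$ such that $f\geq cx$ on the
triangle $C\cap\{x\leq\eta\}$. Let $\chi$ be smooth, convex, nondecreasing,
constant near $0$, and equal to the identity on $[1,\infty)$. For
$0<\eps<c\eta$, put $f_\eps=\eps\chi(f/\eps)$ on the triangle and
$f_\eps=f$ elsewhere. Then $f_\eps=f$ for $x\geq\eps/c$, so
$f_\eps\in\mc E$. It is constant near $0$, and
$$Df_\eps\geq0,\qquad |f_\eps-f|\leq\eps,\qquad
\Delta f_\eps\geq-\|\Delta f\|_\infty,$$
because $0\leq\chi'\leq1$ and $\chi''\geq0$. Hence
$$0\leq Tf_\eps\leq Tf+2\eps+\|\Delta f\|_\infty\,U(\{x\leq\eps/c\}).$$
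Since $U(\{0\})=0$, letting $\eps\to0$ gives $Tf\geq0$.
\end{proof}

\section{Intertwining relations}

Let $R$ be the 3-dimensional Bessel process started from $x_0$, and let
$(Q_t)$ be its semigroup. Recall \cite[Chapter VI, \S3]{RY} that, for every
$x_0\geq0$, one has $R_t>0$ for $t>0$ and
$R_t=x_0+B_t+\int_0^tds/R_s$, where $B$ is a real Brownian motion.

\begin{Prop}[Dub\'edat]\label{main}
For all $t\geq0$,
$$\Lambda P_t=Q_t\Lambda.$$
Moreover, for every $x_0\geq0$, the real part of the RBM with initial law
$\Lambda(x_0,\cdot)$ is a 3-dimensional Bessel process started from $x_0$.
\end{Prop}

\begin{proof}
{\it Step 1: a functional equation.} For $\Re w>0$, let
$g_w(z)=-e^{-wx}/w$, so that $Dg_w(x)=e^{-wx}$. The function
$$\ell(w)=Tg_w=\frac1w\Big(e^{-wx_0}+\frac{w^2-k^2}2\,U(e^{-wx})\Big)$$
is holomorphic for $\Re w>0$. By Lemma \ref{lem}, $|\ell(w)|\leq\ell(k)$
when $\Re w\geq k$.

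For real $p>aq>0$, let $f(z)=e^{-px}\cosh qy$, which belongs to $\mc E$.
Write $w_\pm=p\pm aq$ and $\sigma=p^2+q^2$. Then $\Delta f=\sigma f$, and
\begin{align}
-2Df(x)&=(p+bq)e^{-w_+x}+(p-bq)e^{-w_-x},\label{Df}\\
2aq\,\Lambda f(x)&=\int_{w_-}^{w_+}e^{-sx}\,ds.\label{Lf}
\end{align}
By (\ref{Df}), the function $2f+(p+bq)g_{w_+}+(p-bq)g_{w_-}$ is annihilated
by $D$, hence by $T$. That is,
$$(k^2-\sigma)\,Uf=2\Lambda f(x_0)-(p+bq)\ell(w_+)-(p-bq)\ell(w_-).$$
The value of the reflection angle, $2ab=a^2-1$, gives
$$2aq\,(p\pm bq)=\pm(w_\pm^2-\sigma).$$
So multiplying by $2aq$ and using (\ref{Lf}), we obtain
\begin{equation}\label{key}
(k^2-\sigma)\big[2aq\,Uf+\ell(w_+)-\ell(w_-)\big]=H(w_+)-H(w_-),
\end{equation}
where
$$H(w)=2\int_k^we^{-sx_0}\,ds-(w^2-k^2)\,\ell(w).$$

\medskip\noindent
{\it Step 2: $H$ vanishes.} Put $G(\theta)=H(k\cos\theta/\cos\alpha)$.
Since $\Re\cos\theta=\cos(\Re\theta)\cosh(\Im\theta)$, the function $G$ is
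holomorphic in the strip $|\Re\theta|<\frac\pi2$. On the narrower strip
$|\Re\theta|\leq\alpha$ we have $\Re(k\cos\theta/\cos\alpha)\geq k$, and the
bound on $\ell$ gives $G(\theta)=O(e^{2|\Im\theta|})$.

In (\ref{key}), take $(p,q)=(k\cos\theta,k\sin\theta)$ with
$0<\theta<\frac\pi2-\alpha$. Then $\sigma=k^2$ and
$w_\pm=k\cos(\theta\mp\alpha)/\cos\alpha$, so
$$G(\theta-\alpha)=G(\theta+\alpha).$$
By analytic continuation this holds whenever both sides are defined. Thus
$G$ has period $2\alpha$ in a strip of width $\pi>2\alpha$, and
$G(\theta)=F(e^{i\pi\theta/\alpha})$ for a function $F$ holomorphic on
$\C\setminus\{0\}$. The growth bound becomes
$$F(\zeta)=O\big(|\zeta|^{2\alpha/\pi}+|\zeta|^{-2\alpha/\pi}\big).$$
As $2\alpha/\pi<1$, Cauchy's inequalities for the Laurent coefficients show
that $F$ is constant. Hence $H$ is constant, equal to $H(k)=0$.

\medskip\noindent
{\it Step 3: the Bessel process.} For $w>0$, the function
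$\psi(r)=\int_k^we^{-sr}ds$ is smooth, $\psi$ and $\psi'$ are bounded on
$\R_+$, and for $r>0$
$$\lambda\psi-\frac12\psi''-\frac{\psi'}r
=\frac{k^2r\psi-(r\psi)''}{2r}=\frac{w^2-k^2}2\,\frac{e^{-wr}}r.$$
It\^o's formula for $e^{-\lambda t}\psi(R_t)$ gives
$2\psi(x_0)=(w^2-k^2)\,\E\int_0^\infty e^{-\lambda t-wR_t}dt/R_t$.
For $w\neq k$, the equation $H(w)=0$ therefore reads
\begin{equation}\label{ell}
\ell(w)=\E\int_0^\infty e^{-\lambda t}e^{-wR_t}\,\frac{dt}{R_t}.
\end{equation}
Now fix $p>aq>0$. For $k\notin\{w_-,w_+,\sqrt\sigma\}$, equations
(\ref{key}), (\ref{ell}) and (\ref{Lf}) give
$$\int_0^\infty e^{-\lambda t}\,\E f(Z_t)\,dt
=\frac{\ell(w_-)-\ell(w_+)}{2aq}
=\int_0^\infty e^{-\lambda t}\,\E\Lambda f(R_t)\,dt.$$
The two expectations are bounded and continuous in $t$, and their Laplace
transforms agree for all large $\lambda$. So
$\Lambda P_tf(x_0)=Q_t\Lambda f(x_0)$ for all $t$. The probability measures
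$\Lambda P_t(x_0,\cdot)$ and $Q_t\Lambda(x_0,\cdot)$ are both symmetric in
$y$, so we may replace $f$ by $e^{-px-qy}$. Their Laplace transforms thus
agree on the open set $\{p>aq>0\}$, and the measures are equal. As
$x_0\geq0$ was arbitrary, $\Lambda P_t=Q_t\Lambda$.

The second assertion follows by the argument of Rogers and Pitman
\cite{RP}. Multiplication by a function of $x$ commutes with $\Lambda$.
Hence, for $0\leq t_1<\dots<t_n$ and bounded Borel functions
$\phi_1,\dots,\phi_n$ of $x$ and $f$ of $z$,
$$\Lambda P_{t_1}\phi_1P_{t_2-t_1}\phi_2\cdots P_{t_n-t_{n-1}}\phi_nf
=Q_{t_1}\phi_1Q_{t_2-t_1}\phi_2\cdots Q_{t_n-t_{n-1}}\phi_n\Lambda f.$$
By the Markov property, this says that
\begin{equation}\label{fdd}
\E\Big(f(Z_{t_n})\prod_j\phi_j(X_{t_j})\Big)
=\E\Big(\Lambda f(R_{t_n})\prod_j\phi_j(R_{t_j})\Big).
\end{equation}
Taking $f=1$ shows that $X$ has the law of $R$.
\end{proof}

\begin{Cor}
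Let $Z$ have initial law $\Lambda(x_0,\cdot)$, let $(\mc G_t)$ be the
filtration of $X$, and let $\tau$ be an a.s.\ finite stopping time for
$(\mc G_t)$. Given $\mc G_\tau$, the law of $Z_\tau$ is
$\Lambda(X_\tau,\cdot)$. In particular, the RBM started from the apex first
hits each cross-section of $C$ at a uniform point.
\end{Cor}

\begin{proof}
For constant $\tau$ this is (\ref{fdd}). Let
$\tau_n=\lceil n\tau\rceil/n$, let $A\in\mc G_\tau$, and let $f$ be bounded
and continuous. Summing over the values of $\tau_n$ gives
$\E(f(Z_{\tau_n});A)=\E(\Lambda f(X_{\tau_n});A)$. Since $\Lambda f$ is
continuous, we may let $n\to\infty$. Finally, the Bessel process started
from $0$ reaches every level in finite time.
\end{proof}

\begin{Rem}
The following interpretation is not needed in the proof. The RBM is a
semimartingale \cite{Wi}, and $X$ is a Brownian motion plus an increasing
process $L$, the local time on the boundary. By It\^o's formula,
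$\ell(w)=\E\int_0^\infty e^{-\lambda t-wX_t}dL_t$. Equation (\ref{ell}) says
that the boundary push $dL_t$ averages to the Bessel drift $dt/R_t$.
\end{Rem}

\section{Vases}

Let $h$ be continuous on $\R_+$, positive and differentiable on
$(0,\infty)$, with $h(0)=0$. Consider the vase
$C_h=\{z:\ x\geq0,\ |y|\leq h(x)\}$. In this section $\Lambda(x,\cdot)$ is
the uniform distribution on $[x-ih(x),x+ih(x)]$, and $(Q_t)$ is the
semigroup of a diffusion $R$ on $\R_+$ with generator
$\frac12\partial_x^2+\frac{h'}h\partial_x$ on $(0,\infty)$. Its scale
function is $S(x)=\int_1^xh(u)^{-2}du$.

According to \cite[Proposition 3]{D}, the relation $\Lambda P_t=Q_t\Lambda$
holds for a suitable RBM in $C_h$. In fact no choice of reflection angles
achieves this unless $C_h$ is a wedge. Whatever the angles, the semigroup of
an RBM satisfies
\begin{equation}\label{int}
P_tf-f=\frac12\int_0^tP_s\Delta f\,ds
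\end{equation}
for all smooth $f$ with compact support in the interior of $C_h$, and this
is all we use.

\begin{Prop}
Suppose that a Markov semigroup $(P_t)$ on $C_h$ satisfies (\ref{int}), and
that $\Lambda P_t=Q_t\Lambda$ for all $t\geq0$. Then $h$ is linear.
\end{Prop}

\begin{proof}
Let $I\subset(0,\infty)$ be a compact interval. Choose
$\phi\in C_c^\infty(0,\infty)$ equal to $1$ on $I$. Then choose
$\rho\in C_c^\infty(\R)$ with $\int\rho=2$, supported so close to $0$ that
$f(z)=\phi(x)\rho(y)$ has its support in the interior of $C_h$. We have
$\Lambda f=\phi/h$ and, since $\int\rho''=0$, also
$\Lambda\Delta f=\phi''/h$. Applying $\Lambda$ to (\ref{int}) gives
$$Q_t(\phi/h)-\phi/h=\frac12\int_0^tQ_s(\phi''/h)\,ds.$$
By the Markov property,
$(\phi/h)(R_t)-\frac12\int_0^t(\phi''/h)(R_s)\,ds$ is a continuous
martingale. So, from any starting point in $I$, the process $1/h(R_t)$
stopped on leaving $I$ is a bounded martingale. By optional stopping,
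$1/h=c_0+c_1S$ on $I$ for some constants $c_0,c_1$. Differentiating gives
$h'=-c_1$ on $I$. As $I$ is arbitrary and $h(0)=0$, the function $h$ is
linear.
\end{proof}

\begin{Rem}
The argument for vases in \cite{D} breaks down at the discrete intertwining
relation. In the chain used there, let $r_j^+$ and $r_j^-$ be the rates of
the jumps to the right and to the left from an inner site of the $j$-th
column. Mass leaves the column at rate $r_j^++r_j^-$ from an inner site, but
at rate $2r_j^+$ from the two end sites. The distribution on the column
stays uniform only if $r_j^+=r_j^-$. This forces the columns to be equally
spaced, as they are in a wedge.
\end{Rem}

\end{document}
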